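\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\alph*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conventions}{Conventions}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\Tors}{T}
\renewcommand{\mod}{\operatorname{mod}}
\renewcommand{\Im}{\operatorname{Im}}
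\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ser}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}

\title{Generic bricks, torsion classes and $g$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G60 (primary); 16G20, 18E40 (secondary).}

\begin{abstract}
A generic brick is an infinite dimensional module whose endomorphism ring is a division ring over which the module is finite dimensional. We prove that a finite dimensional algebra over an arbitrary field has a generic brick if and only if it has infinitely many finite dimensional bricks of the same endolength. Over an algebraically closed field, this says that generic bricks exist precisely when there are infinitely many bricks of the same dimension. This equivalence is part of a conjecture of Mousavand and Paquette, and it was known for tame algebras. The proof attaches a $g$-vector to the torsion class generated by the small quotients of a generic brick, and then applies $\tau$-tilting reduction.
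\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite dimensional algebra over a field $K$. An $A$-module, possibly of infinite dimension, is a \emph{brick} if its endomorphism ring is a division ring. Demonet, Iyama and Jasso \cite{DIJ} proved that $A$ has finitely many finite dimensional bricks if and only if it is $\tau$-tilting finite. Their method is to replace a brick by the torsion class which it generates, and to control that torsion class by a $\tau$-rigid module. In this article we apply this idea to infinite dimensional bricks.

The \emph{endolength} $\el(X)$ of an $A$-module $X$ is its length over $\End_A(X)$, and $X$ is \emph{endofinite} if this length is finite. Crawley-Boevey proved that $A$ has an infinite dimensional indecomposable endofinite module if and only if it has infinitely many finite dimensional indecomposable modules of the same endolength \cite[\S9]{CB}. We are interested in the corresponding statement for bricks.

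\begin{definition}
A \emph{generic brick} is an infinite dimensional endofinite brick. We call $A$ \emph{brick-discrete} if, for each $d$, there are only finitely many isomorphism classes of finite dimensional bricks of endolength at most $d$. Otherwise we call $A$ \emph{brick-continuous}.
\end{definition}

If $K$ is algebraically closed, then the endolength of a finite dimensional brick is its dimension, and our terminology agrees with that of \cite{MP-E}. The following conjecture is due to Mousavand and Paquette \cite{MP-bis}; see also \cite[Conj.~5.1]{Sch}.

\begin{conjecture}\label{conj}
For $K$ algebraically closed, the following are equivalent:
\begin{enumerate}
\item $A$ has infinitely many finite dimensional bricks.
\item $A$ has infinitely many bricks of the same finite dimension.
\item $A$ has a generic brick.
\end{enumerate}
\end{conjecture}

The implication (a)$\Rightarrow$(b) is the second brick-Brauer--Thrall conjecture, for which we refer to the survey \cite{MP-sur}. Conjecture \ref{conj} holds for biserial algebras \cite{MP-bis}, and Sentieri showed that (a) is equivalent to the existence of an infinite dimensional brick, not necessarily endofinite \cite{Sen}. The equivalence of (b) and (c) was established for tame algebras by Bautista, P\'erez and Salmer\'on \cite{BPS}, and Schlegel gave a second proof in that case \cite{Sch}. Our main result removes the hypotheses on both the algebra and the field.

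\begin{theorem}[see Theorem \ref{main}]
A finite dimensional algebra over an arbitrary field has a generic brick if and only if it is brick-continuous.
\end{theorem}

Thus (b) and (c) in Conjecture \ref{conj} are equivalent for every algebra. We do not prove that (a) implies them.

The harder task is to produce finite dimensional bricks from a generic one. Specializing the generic brick does not work: its endomorphism ring can be the Weyl skew field, see Example \ref{weyl}. We argue indirectly, by showing that a brick-discrete algebra has enough $g$-vectors to rule out generic bricks.

Section \ref{sec:prelim} contains the necessary background. In Section \ref{sec:torsion} we prove the following separation theorem, which is our main tool. We regard elements of $K_0(\proj A)$ as additive functions on $\mod A$.

\begin{theorem}[see Theorem \ref{separation}]
Let $A\neq0$ be brick-discrete, and let $(\T,\F)$ be a torsion pair in $\mod A$ such that $\T$ is generated by one module. Then some non-zero $\theta\in K_0(\proj A)$ is non-negative on $\T$ and non-positive on $\F$.
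\end{theorem}

Numerical separation of torsion pairs is also studied by Asai \cite{Asa}, who obtains a strict form of it for bicompact torsion classes over hereditary algebras over algebraically closed fields.

In Section \ref{sec:g} we show that every element of $K_0(\proj A)$ lies in a cone of $g$-vectors when $A$ is brick-discrete. For algebraically closed fields this is a recent theorem of Mousavand and Paquette \cite[Thm.~A]{MP-E}. We follow their argument and add a descent step. In Section \ref{sec:generic} we prove the main theorem, and we give its consequences for Artin algebras and ring epimorphisms.

\begin{conventions}
Throughout, $K$ is an arbitrary field and algebras are finite dimensional over $K$. We write $\Mod A$ for the category of all right $A$-modules, $\mod A$ for the finite dimensional ones, and $(-)^*$ for the $K$-dual. Modules and bricks are counted up to isomorphism. The number of non-isomorphic indecomposable summands of an object $X$ is $|X|$. A symbol $\Hom$ without subscript refers to the derived category. For $M\in\mod A$, we let $\Tors(M)$ be the smallest torsion class of $\mod A$ containing $M$. Its objects are the modules filtered by quotients of $M$ \cite[Prop.~3.3]{DIJ}. A torsion class of $\Mod A$ is a class closed under quotients, extensions and coproducts.
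\end{conventions}

\section{Preliminaries}\label{sec:prelim}

\subsection{Endofinite modules and bricks}

We use the following structure theorem \cite[\S4]{CB}. An endofinite module $Z$ is a direct sum of copies of finitely many indecomposable modules, each of which has a local endomorphism ring and endolength at most $\el(Z)$.

The next lemma iterates the passage from a module to its top over its endomorphism ring, which is the construction behind the brick--$\tau$-rigid correspondence \cite[Lemma 4.3]{DIJ}. For finite dimensional modules, the iteration appears in \cite{Rin-chain}.

\begin{lemma}\label{endotop}
Let $Z$ be a non-zero endofinite $A$-module.
\begin{enumerate}
\item There are bricks $B_1,\dots,B_r$ which are quotients of $Z$ and have endolength at most $\el(Z)$, such that every torsion class of $\Mod A$ containing all $B_k$ contains $Z$. In particular $\Hom_A(B_k,Z)\ne0$ for some $k$.
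\item If $Z\in\mod A$, then $Z$ has a submodule $N$ which is a brick and satisfies $\el(N)\le\el(Z)$ and $\Hom_A(Z,N)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on $\el(Z)$. By the structure theorem we may assume that $\End_A(Z)$ is local. Let $J$ be its radical. If $J=0$, then $Z$ is a brick. Otherwise $JZ\neq0$, and $J^mZ=0$ for some $m$ because $Z$ is endofinite. Hence $Z':=Z/JZ$ is non-zero and $\el(Z')<\el(Z)$. Each element of $J^k$ induces a morphism $Z'\to J^kZ/J^{k+1}Z$, and these morphisms are jointly surjective. So a torsion class containing $Z'$ contains $Z$, and the bricks given by induction for $Z'$ work for $Z$. For the last assertion, note that the modules with no non-zero morphism to $Z$ form a torsion class not containing $Z$.

(b) The duality $(-)^*$ preserves the endolength of finite dimensional modules, so this follows from (a) for $A^{\mathrm{op}}$.
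\end{proof}

\subsection{Two-term presilting complexes}

A complex $U=(P_1\to P_0)$ of finitely generated projective modules in degrees $-1$ and $0$ is \emph{presilting} if $\Hom(U,U[1])=0$. Its \emph{$g$-vector} is $[U]=[P_0]-[P_1]\in K_0(\proj A)$. For $X\in\Mod A$ there is an exact sequence
\begin{equation}\label{four-term}
0\to\Hom(U,X)\to\Hom_A(P_0,X)\to\Hom_A(P_1,X)\to\Hom(U,X[1])\to0.
\end{equation}
We have $\Hom(U,X)=\Hom_A(H^0U,X)$ and $\Hom(U,U[1])\cong\Hom(U,(H^0U)[1])$. We call $\theta\in K_0(\proj A)$ \emph{rigid} if a positive multiple of $\theta$ is the $g$-vector of a two-term presilting complex.

Let $D$ be a division $K$-algebra. By a \emph{$D$-bimodule} we mean a $D$-$A$-bimodule $X$ on which $K$ acts centrally and for which $\dim_DX$ is finite. Such an $X$ satisfies $\el(X)\le\dim_DX$. For $\theta=[P_0]-[P_1]$ we set
\[
\theta(X):=\dim_D\Hom_A(P_0,X)-\dim_D\Hom_A(P_1,X).
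\]
In particular $[A](X)=\dim_DX$. For $D=K$, this identifies $K_0(\proj A)\otimes\mathbb{Q}$ with the space of additive functions $\mod A\to\mathbb{Q}$. The case $D=K$ of the next lemma is well known \cite{BST,Yur}.

\begin{lemma}\label{numerical}
Let $U$ be a two-term presilting complex and $\theta:=[U]$.
\begin{enumerate}
\item The modules $Y$ with $\Hom(U,Y[1])=0$ form a torsion class of $\Mod A$ which contains $H^0U$.
\item Let $X\in\Mod A$ and let $L$ be the trace of $H^0U$ in $X$. Then $\Hom(U,L[1])=0$ and $\Hom(U,X/L)=0$.
\item Let $X$ be a $D$-bimodule. If $\theta(Q)\ge0$ for all quotient bimodules $Q$ of $X$, then $\Hom(U,X[1])=0$. If $\theta(L)\le0$ for all sub-bimodules $L$ of $X$, then $\Hom(U,X)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{four-term}, and it gives $\Hom(U,L[1])=0$. Since $\Hom(U,L)=\Hom(U,X)$, the long exact sequence yields $\Hom(U,X/L)=0$ and $\Hom(U,X[1])\cong\Hom(U,(X/L)[1])$. This proves (b). If $X$ is a $D$-bimodule, then $L$ is a sub-bimodule, and \eqref{four-term} gives
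\[
\theta(L)=\dim_D\Hom(U,X),\qquad \theta(X/L)=-\dim_D\Hom(U,X[1]).
\]
Part (c) follows.
\end{proof}

We need $\tau$-tilting reduction \cite{Jas} for infinite dimensional modules; compare \cite{AMV}. We include the proof in order to keep track of endolengths.

\begin{proposition}\label{reduction}
Let $V$ be a non-zero two-term presilting complex, and let
\[
\W:=\{X\in\Mod A\mid\Hom(V,X)=0=\Hom(V,X[1])\}.
\]
There are a finite dimensional algebra $\Lambda$ with $|\Lambda|<|A|$ and a $K$-linear equivalence $\W\simeq\Mod\Lambda$ which preserves dimension and endolength.
\end{proposition}

\begin{proof}
The subcategory $\W$ is closed under coproducts. The image of a morphism in $\W$ is both a submodule and a quotient of an object of $\W$, so it lies in $\W$. Hence $\W$ is also closed under kernels and cokernels.

Take a triangle $A\to V'\to V''\to A[1]$ whose last morphism is a right $(\add V)$-approximation. Then $V\oplus V'$ is a two-term silting complex, so $|V\oplus V'|=|A|$; see \cite[Prop.~2.16]{Aih} and \cite[Thm.~2.27]{AI}. Let $P$ be the quotient of $H^0V'$ by the trace of $H^0V$. By Lemma \ref{numerical}(a),(b) we have $P\in\W$. For $X\in\W$ there are natural isomorphisms
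\[
\Hom_A(P,X)\cong\Hom(V',X)\cong\Hom(A,X)=X.
\]
Thus $P$ is a compact projective generator of $\W$. With $\Lambda:=\End_A(P)$, the functor $\Hom_A(P,-)$ is an equivalence $\W\to\Mod\Lambda$ which commutes with the forgetful functors to vector spaces. It therefore preserves dimension and endolength.

An indecomposable summand $V_k$ of $V'$ contributes a summand $P_k$ to $P$, which is zero if $V_k\in\add V$. Since $\Hom(V_k,-[1])$ vanishes on modules generated by $H^0V$, the natural map $\End(V_k)\to\Hom(V_k,P_k)=\End_A(P_k)$ is surjective. So $P_k$ is indecomposable or zero, and $|\Lambda|=|P|\le|A|-|V|$.
\end{proof}

\subsection{Hearts of torsion pairs}\label{hearts}

Let $(\T,\F)$ be a torsion pair in $\mod A$. For $X\in\mod A$, write $tX$ for its torsion submodule and $fX:=X/tX$. By \cite{HRS},
\[
\HH:=\{Z\in\mathrm{D}^{\mathrm{b}}(\mod A)\mid H^{-1}Z\in\F,\ H^0Z\in\T,\ H^iZ=0\text{ for }i\ne-1,0\}
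\]
is the heart of a bounded $t$-structure. In particular $K_0(\HH)=K_0(\mod A)$. We use the following standard facts.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} The pair $(\F[1],\T)$ is a torsion pair in $\HH$. Hence $\T$ is closed under subobjects in $\HH$.
\item\label{H2} A morphism $g$ between objects of $\T$ is a monomorphism in $\HH$ if and only if the module $\Ker g$ lies in $\F$. It is an epimorphism in $\HH$ if and only if it is surjective and $\Ker g\in\T$.
\item\label{H3} An exact sequence $0\to L\to X\to Q\to0$ in $\mod A$ induces an exact sequence in $\HH$
\[
0\to tL\to tX\to tQ\to(fL)[1]\to(fX)[1]\to(fQ)[1]\to0.
\]
In particular, a filtration of a module with factors in $\T$ is a filtration in $\HH$.
\end{enumerate}

\section{Torsion classes over brick-discrete algebras}\label{sec:torsion}

This section is devoted to the following result.

\begin{theorem}\label{separation}
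Let $A\neq0$ be brick-discrete, let $M\in\mod A$, and let $(\T,\F)$ be the torsion pair with $\T=\Tors(M)$. There is a non-zero $\theta\in K_0(\proj A)$ such that $\theta(X)\ge0$ for all $X\in\T$ and $\theta(Y)\le0$ for all $Y\in\F$.
\end{theorem}

We keep these hypotheses until the end of the section, and we write $\HH$ for the heart of $(\T,\F)$. The function $\theta$ will be the length function of a Serre quotient of $\HH$.

A subquotient $U/U'$ of an object $B$ of $\HH$, where $U'\subseteq U\subseteq B$, is called \emph{proper} if $U'\neq0$ or $U\neq B$. The first step is to show that a brick cannot reappear inside itself.

\begin{lemma}\label{pencil}
No brick $B\in\T$ is isomorphic to a proper subquotient of itself in $\HH$.
\end{lemma}

\begin{proof}
Let $\alpha\colon U\to B$ be a monomorphism and $\beta\colon U\to B$ an epimorphism in $\HH$. We must show that both are invertible. By \ref{H1} and \ref{H2}, we have $U\in\T$ and $\Ker\alpha\in\F$, and $\beta$ is surjective with $\Ker\beta\in\T$. Put $c:=\dim_KU-\dim_KB$.

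Consider the morphism $\gamma:=\beta+x\alpha\colon U\otimes_KK[x]\to B\otimes_KK[x]$. It is surjective at $x=0$. So it becomes surjective over $R:=K[x,s^{-1}]$ for some polynomial $s$ with $s(0)\neq0$. Its kernel $Z$ over $R$ is an $R$-$A$-bimodule which is free of rank $c$ over $R$. For a maximal ideal $\mathfrak p$ of $R$, the fibre $Z_{\mathfrak p}:=Z/\mathfrak pZ$ is the kernel of $\gamma\otimes_R R/\mathfrak p$. It belongs to $\mod A$ and has endolength at most $c$. Moreover $Z_{(x)}=\Ker\beta$.

(i) We have $Z_{\mathfrak p}\in\F$ for almost all $\mathfrak p$. Indeed, $\Hom_A(M,\alpha)$ is injective because $\Ker\alpha\in\F$. Hence $\Hom_A(M,\beta)+x\Hom_A(M,\alpha)$ is injective over $K(x)$, and so over $R/\mathfrak p$ for almost all $\mathfrak p$. For these $\mathfrak p$ we have $\Hom_A(M,Z_{\mathfrak p})=0$.

(ii) Let $N\in\F$. Then $\Hom_A(Z_{\mathfrak p},N)=0$ for almost all $\mathfrak p$. Indeed, the fibre at $\mathfrak p$ of the finitely generated $R$-module $Z\otimes_AN^*$ is dual to $\Hom_A(Z_{\mathfrak p},N)$. This fibre vanishes for $\mathfrak p=(x)$, so $Z\otimes_AN^*$ is a torsion module.

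Since $A$ is brick-discrete, $\F$ contains only finitely many bricks of endolength at most $c$. Since $R$ has infinitely many maximal ideals, we can choose $\mathfrak p$ such that $Z_{\mathfrak p}\in\F$ and $Z_{\mathfrak p}$ has no non-zero morphism to any of these bricks. Lemma \ref{endotop}(b) forces $Z_{\mathfrak p}=0$. Thus $c=0$ and $\beta$ is invertible. Finally, $\alpha\beta^{-1}$ is a non-zero endomorphism of the brick $B$, so $\alpha$ is invertible too.
\end{proof}

\begin{lemma}\label{simple}
If $\Ser\subsetneq\HH$ is a Serre subcategory, then $\HH/\Ser$ has a simple object.
\end{lemma}

\begin{proof}
It is enough to find an object outside $\Ser$ all of whose proper subobjects are in $\Ser$.

\emph{Case 1: $\T\not\subseteq\Ser$.} Let $\mathcal B$ be the set of bricks in $\T$ of dimension at most $\dim_KM$. It is finite because $A$ is brick-discrete. Every module in $\T$ is filtered by quotients of $M$. Moreover, if $X\in\T$ has a non-zero non-invertible endomorphism $\varphi$, then $X$ is an extension of the smaller modules $X/\Im\varphi$ and $\Im\varphi$, which lie in $\T$. Therefore every object of $\T$ is filtered by members of $\mathcal B$, and by \ref{H3} this is a filtration in $\HH$. In particular $\mathcal B\not\subseteq\Ser$.

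The relation of being isomorphic to a proper subquotient is transitive, and by Lemma \ref{pencil} it is a strict partial order on $\mathcal B$. Choose $B$ minimal in $\mathcal B\setminus\Ser$. A proper subobject $U$ of $B$ belongs to $\T$ by \ref{H1}. So $U$ is filtered by members of $\mathcal B$, all of which are proper subquotients of $B$. By minimality they lie in $\Ser$, and hence $U\in\Ser$.

\emph{Case 2: $\T\subseteq\Ser$.} By \ref{H1} there is $Y\in\F$ with $Y[1]\notin\Ser$. Choose such a $Y$ of minimal dimension, and let $U$ be a proper subobject of $Y[1]$. The induced map $H^{-1}U\to Y$ is injective. It is not bijective, since otherwise the composite $(H^{-1}U)[1]\to U\to Y[1]$ would be invertible. Hence $(H^{-1}U)[1]\in\Ser$. As $H^0U\in\T\subseteq\Ser$, we get $U\in\Ser$.
\end{proof}

These two lemmas give the theorem.

\begin{proof}[Proof of Theorem \ref{separation}]
By \ref{H3} and induction on length, $\HH$ is generated as a Serre subcategory by the finitely many objects $tS$ and $(fS)[1]$, where $S$ is a simple $A$-module. By Zorn's lemma, $\HH$ has a maximal proper Serre subcategory $\Ser$.

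The objects of $\HH$ which have finite length in $\HH/\Ser$ form a Serre subcategory. It strictly contains $\Ser$ by Lemma \ref{simple}, so it equals $\HH$. Hence length in $\HH/\Ser$ is a non-zero homomorphism
\[
K_0(\mod A)=K_0(\HH)\to\mathbb{Z}
\]
which is non-negative on $\T$ and on $\F[1]$. A positive multiple of it is given by an element $\theta\in K_0(\proj A)$.
\end{proof}

\section{$g$-vectors of brick-discrete algebras}\label{sec:g}

For algebraically closed $K$, the following result is due to Mousavand and Paquette \cite[Thm.~A]{MP-E}. Steps (i) and (iii) of the proof are their argument. Steps (ii) and (iv) are needed for other fields, since extending scalars does not preserve bricks.

\begin{proposition}\label{rigid}
If $A$ is brick-discrete, then every $\theta\in K_0(\proj A)$ is rigid.
\end{proposition}

Let $\ov K$ be an algebraic closure of $K$, and write $\ov X:=X\otimes_K\ov K$. Each $\eta\in K_0(\proj A)$ defines an additive function on $\mod\ov A$ which is invariant under $\Aut(\ov K/K)$. Recall from \cite{Kin} that $Z\in\mod\ov A$ is \emph{$\eta$-semistable} if $\eta(Z)=0$ and $\eta(L)\le0$ for all submodules $L$. These modules form an abelian subcategory. Its simple objects are the \emph{$\eta$-stable} modules, namely the non-zero ones with $\eta(L)<0$ for all $0\ne L\subsetneq Z$.

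\begin{proof}
Write $\theta=[P_0]-[P_1]$ and $H:=\Hom_{\ov A}(\ov{P_1},\ov{P_0})$. We view each $f\in H$ as a two-term complex, and we set $M_f:=H^0(f)$ and $N_f:=H^{-1}(\nu f)$, where $\nu$ is the Nakayama functor of $\ov A$. For $X\in\mod\ov A$, the space $\Hom(f,X[1])$ is dual to $\Hom_{\ov A}(X,N_f)$. Thus
\[
\theta(X)=\dim\Hom_{\ov A}(M_f,X)-\dim\Hom_{\ov A}(X,N_f),
\]
and $f$ is presilting if and only if $\Hom_{\ov A}(M_f,N_f)=0$. For each $f$ which is not presilting, choose a non-zero morphism $M_f\to N_f$ whose image $Z_f$ has minimal dimension.

(i) \emph{The module $Z=Z_f$ is stable for $\eta:=(\dim Z)\theta-\theta(Z)[A]$.} Let $0\neq L\subsetneq Z$ and $Q:=Z/L$. Minimality gives $\Hom_{\ov A}(M_f,L)=0$ and $\Hom_{\ov A}(Q,N_f)=0$. Hence $\theta(L)<0<\theta(Q)$, and
\[
\eta(L)=(\dim Q)\theta(L)-(\dim L)\theta(Q)<0.
\]

(ii) \emph{There are only finitely many modules $Z_f$ up to isomorphism.} They have dimension at most $d:=\dim_KP_0$, so only finitely many $\eta$ occur in (i). Fix one of them, and let $Z$ be an $\eta$-stable $\ov A$-module of dimension at most $d$. Write $Z=Y\otimes_E\ov K$, where $E\subseteq\ov K$ is a finite extension of $K$ and $Y$ is an $(A\otimes_KE)$-module. As an $A$-module, $Y$ is finite dimensional and has endolength at most $d$. The module $\ov Y=Y\otimes_K\ov K$ is filtered by conjugates of $Z$ under $\Aut(\ov K/K)$, so it is $\eta$-semistable.

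By Lemma \ref{endotop}(a), there is a brick $B\in\mod A$ with $\el(B)\le d$ which is a quotient of $Y$ and satisfies $\Hom_A(B,Y)\neq0$. Then $\eta$ is non-negative on all quotients of $\ov B$, and there is a non-zero morphism $\ov B\to Z$. This morphism is surjective because $Z$ is stable.

There are finitely many possibilities for $B$, since $A$ is brick-discrete. Suppose that $Z_1,\dots,Z_r$ are pairwise non-isomorphic $\eta$-stable quotients of one such $\ov B$. The image of $\ov B\to Z_1\oplus\dots\oplus Z_r$ is $\eta$-semistable and surjects onto each $Z_k$, so it is the whole direct sum. Hence $r\le\dim_KB$, which proves the claim.

(iii) \emph{Some $f\in H$ is presilting.} For $Z\in\mod\ov A$ and $h\in H$, consider the linear map
\[
d_h\colon\Hom_{\ov A}(\ov{P_0},Z)\to\Hom_{\ov A}(\ov{P_1},Z),\qquad u\mapsto uh.
\]
By (ii), we can choose $f\in H$ such that, for each module $Z$ of the form $Z_{f'}$, the map $d_f$ has maximal rank among the $d_h$. For these $Z$ we have $d_h(\Ker d_f)\subseteq\Im d_f$ for all $h$. Otherwise $d_f+\varepsilon d_h$ would have larger rank for general $\varepsilon\in\ov K$.

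Assume that $f$ is not presilting, and take $Z=Z_f$. The composite surjection $u\colon\ov{P_0}\to M_f\to Z$ lies in $\Ker d_f$. As $\ov{P_1}$ is projective, every morphism $\ov{P_1}\to Z$ has the form $uh=d_h(u)$. So $d_f$ is surjective, that is, $\Hom_{\ov A}(Z,N_f)=0$. This contradicts $0\neq Z\subseteq N_f$.

(iv) \emph{Descent.} Let $f\in H$ be presilting, and write $f=U\otimes_E\ov K$ for a two-term complex $U$ over $A\otimes_KE$, where $E/K$ is finite. Viewed over $A$, the complex $U$ has class $[E:K]\,\theta$. The complex $\ov U=U\otimes_K\ov K$ is filtered by conjugates of $f$, which are presilting elements of $H$. Presilting elements of $H$ have open orbits under $\Aut(\ov{P_1})\times\Aut(\ov{P_0})$, so they are all isomorphic; see the proof of \cite[Thm.~6.5]{DIJ}. Thus $\ov U$ is an iterated extension of copies of $f$, and is presilting. Therefore $U$ is presilting over $A$.
\end{proof}

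\section{Generic bricks}\label{sec:generic}

\subsection{The main theorem}

We now combine the preceding two sections.

\begin{theorem}\label{main}
For a finite dimensional algebra $A$ over an arbitrary field, the following conditions are equivalent:
\begin{enumerate}
\item There is a generic brick in $\Mod A$.
\item The algebra $A$ is brick-continuous.
\end{enumerate}
\end{theorem}

The implication (b)$\Rightarrow$(a) rests on the next lemma. Its first half adapts the extraction of Hom-orthogonal bricks from a family, which is carried out in \cite{MP-orth} over algebraically closed fields.

\begin{lemma}\label{ultra}
If $A$ is brick-continuous, then there is a non-zero endofinite module $Z$ such that no non-zero endomorphism of $Z$ factors through a finite dimensional module.
\end{lemma}

\begin{proof}
Let $e$ be the least integer for which there are infinitely many bricks of $K$-dimension $e$, and put $e:=\infty$ if there is no such integer. Choose pairwise non-isomorphic bricks $B_1,B_2,\ldots\in\mod A$ of bounded endolength, all of dimension $e$ if $e<\infty$. Fix a non-principal ultrafilter $\omega$ on the positive integers. The ultraproduct $Z:=\prod_\omega B_i$ is non-zero and has finite dimension over the division ring $\prod_\omega\End_A(B_i)$. So it is endofinite. Let $X\in\mod A$.

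(i) \emph{There is $\Omega\in\omega$ such that every composite $B_j\to X\to B_i$ with $i,j\in\Omega$ is zero.} Let $\mathcal C$ be the finite set of bricks $C$ with $\dim_KC<e$ and $\dim_KC\le\dim_KX$. If $C$ is both a quotient and a submodule of $B_i$, then $C\cong B_i$. So for each $C\in\mathcal C$, the sets
\[
\{j\mid C\text{ is a quotient of }B_j\}\quad\text{and}\quad\{i\mid C\text{ is a submodule of }B_i\}
\]
have at most one common element, and one of them is not in $\omega$. Remove such a set for each $C\in\mathcal C$, and also the finitely many $i$ for which $B_i$ is a direct summand of $X$. The remaining set $\Omega$ belongs to $\omega$.

Suppose that a composite $B_j\to X\to B_i$ with $i,j\in\Omega$ is non-zero. Then $i\neq j$, since otherwise $B_i$ would be a summand of $X$. Among all non-zero morphisms $B_j\to B_i$, take one whose image $C$ has minimal dimension. Minimality implies that $C$ is a brick with $\dim_KC\le\dim_KX$, and $B_i\not\cong B_j$ implies $\dim_KC<e$. So $C\in\mathcal C$, contrary to the choice of $\Omega$.

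(ii) \emph{Every composite $Z\to X\to Z$ is zero.} Let $X'\subseteq X$ be the sum of the images of all morphisms $B_j\to X$ with $j\in\Omega$. Since $X$ is finitely presented, every morphism $X\to Z$ is induced by a family of morphisms $X\to B_i$. By (i), it vanishes on $X'$.

It remains to see that every $h\colon Z\to X$ has image in $X'$. For any module $Y$, the pairing $\langle g,y\otimes\lambda\rangle=\lambda(g(y))$ identifies $\Hom_A(Y,X)$ with $(Y\otimes_AX^*)^*$. Let $\lambda\in X^*$ vanish on $X'$. Then $b\otimes\lambda=0$ in $B_j\otimes_AX^*$ for all $j\in\Omega$ and $b\in B_j$. As $X^*$ is finitely presented, $-\otimes_AX^*$ commutes with ultraproducts. Hence $z\otimes\lambda=0$ for all $z\in Z$, and so $\lambda h=0$.
\end{proof}

Everything is now in place for the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
(b)$\Rightarrow$(a) Take $Z$ as in Lemma \ref{ultra}. By Lemma \ref{endotop}(a), there are an endofinite brick $B$, a surjection $Z\to B$ and a non-zero morphism $B\to Z$. The composite is non-zero, so $B$ is infinite dimensional.

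(a)$\Rightarrow$(b) Suppose that some brick-discrete algebra $A$ has a generic brick $G$. Among all such pairs $(A,G)$, choose one for which $d:=\el(G)$ is minimal and, subject to this, $|A|$ is minimal. Put $D:=\End_A(G)$, so that $G$ is a $D$-bimodule with $\dim_DG=d$.

We call a quotient bimodule of $G$ \emph{proper} if it is neither $0$ nor $G$. Proper quotient bimodules exist. Otherwise the sub-bimodule $G\rad A$ would vanish, and the indecomposable module $G$ would be simple.

(i) \emph{We construct a finitely generated torsion class.} Let $M$ be the direct sum of the bricks of endolength less than $d$ which are quotients of the $A$-module $G$, one from each isomorphism class. These bricks are finite dimensional by the minimality of $d$. They are finite in number because $A$ is brick-discrete. So $M\in\mod A$. Let $(\T,\F)$ be the torsion pair with $\T=\Tors(M)$.

If one of these bricks $B$ had a non-zero morphism to $G$, then the composite $G\twoheadrightarrow B\to G$ would be non-zero, hence invertible, and $G\cong B$. Thus $\Hom_A(M,G)=0$, and so $\Hom_A(\T,G)=0$.

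(ii) \emph{There is a non-zero $\theta\in K_0(\proj A)$ with $\theta(G)\le0$ and $\theta(Q)\ge0$ for all proper quotient bimodules $Q$ of $G$.} Apply Theorem \ref{separation} to $(\T,\F)$. By Proposition \ref{rigid}, after replacing the resulting $\theta$ by a positive multiple we have $\theta=[U]$ for a two-term presilting complex $U$.

Since $\theta\le0$ on $\F$, Lemma \ref{numerical}(c) with $K$ in place of $D$ gives $\Hom(U,\F)=0$. This means that $H^0U\in\T$. By (i) we get $\Hom(U,G)=0$, and \eqref{four-term} gives $\theta(G)\le0$.

Since $\theta\ge0$ on $\T$, the same lemma gives $\Hom(U,M[1])=0$. Let $Q$ be a proper quotient bimodule of $G$. Then $\el(Q)\le\dim_DQ<d$, so the bricks attached to $Q$ by Lemma \ref{endotop}(a) are summands of $M$. They therefore belong to the torsion class of Lemma \ref{numerical}(a), and hence so does $Q$. Thus $\Hom(U,Q[1])=0$, and \eqref{four-term} gives $\theta(Q)\ge0$.

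(iii) \emph{We pass to an algebra with fewer simple modules.} Put
\[
\eta:=d\,\theta-\theta(G)[A]\in K_0(\proj A).
\]
Then $\eta(G)=0$. For every proper quotient bimodule $Q$ of $G$, (ii) gives
\[
\eta(Q)=d\,\theta(Q)-\theta(G)\dim_DQ\ge0.
\]
If $\theta(G)<0$, then this inequality is strict, and if $\theta(G)=0$, then $\eta=d\,\theta$. In both cases $\eta\ne0$.

By Proposition \ref{rigid}, a positive multiple of $\eta$ is the $g$-vector of a two-term presilting complex $V$, which is non-zero. Lemma \ref{numerical}(c) gives $\Hom(V,G[1])=0$. Together with $\eta(G)=0$, this gives $\Hom(V,G)=0$. So $G$ belongs to the subcategory $\W\simeq\Mod\Lambda$ of Proposition \ref{reduction}.

This equivalence preserves endomorphism rings, dimension and endolength. Hence $\Lambda$ is brick-discrete and has a generic brick of endolength $d$. Since $|\Lambda|<|A|$, this contradicts the choice of $(A,G)$.
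\end{proof}

\subsection{Applications}

The first consequence is the equivalence predicted by Mousavand and Paquette.

\begin{corollary}
Let $K$ be algebraically closed. Then $A$ has a generic brick if and only if it has infinitely many bricks of the same finite dimension. In particular, $A$ satisfies Conjecture \ref{conj} if and only if it satisfies the second brick-Brauer--Thrall conjecture.
\end{corollary}

\begin{proof}
A finite dimensional brick has endomorphism ring $K$, so its endolength is its dimension. Now apply Theorem \ref{main}.
\end{proof}

Endolength cannot be replaced by dimension over other fields. For instance, the Kronecker algebra over a finite field has a generic brick, but it has only finitely many modules of each dimension. With endolength, the statement extends to all Artin algebras.

\begin{corollary}
An Artin algebra has an endofinite brick of infinite length if and only if it has infinitely many bricks of finite length with the same endolength.
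\end{corollary}

\begin{proof}
The radical of the centre acts on each brick by nilpotent endomorphisms, hence by zero. Factoring out the ideal which it generates leaves a finite product of finite dimensional algebras over fields, and Theorem \ref{main} applies to each factor.
\end{proof}

Ringel \cite{Rin-spec} showed that sending an endofinite brick $G$ with endomorphism ring $D$ to the homomorphism $A\to\End_D(G)^{\mathrm{op}}$ gives a bijection between endofinite bricks and equivalence classes of ring epimorphisms from $A$ to simple artinian rings. This yields a ring theoretic form of our result.

\begin{corollary}
There is a ring epimorphism from $A$ to a simple artinian $K$-algebra of infinite dimension if and only if $A$ is brick-continuous.
\end{corollary}

Demonet's conjecture predicts that $K_0(\proj A)$ has a non-rigid element whenever $A$ is $\tau$-tilting infinite; see \cite[Conj.~5.3]{Asa}. Proposition \ref{rigid} and Theorem \ref{main} show that, over every field, it implies the existence of generic bricks for such algebras.

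\begin{corollary}
If some element of $K_0(\proj A)$ is not rigid, then $A$ has a generic brick.
\end{corollary}

We end with an example showing that the finite dimensional bricks provided by Theorem \ref{main} need not be specializations of the given generic brick.

\begin{example}\label{weyl}
Let $K$ have characteristic zero. Let $A$ be given by the quiver with vertices $1,2,3$ and arrows $x_i,y_i,z_i\colon i\to i+1$ for $i=1,2$, subject to the relations
\[
x_1z_2=z_1x_2,\qquad y_1z_2=z_1y_2,\qquad x_1y_2-y_1x_2=z_1z_2.
\]
Let $D$ be the skew field of fractions of the Weyl algebra $K\langle p,q\rangle/(pq-qp-1)$. Define $G$ by placing $D$ at each vertex and letting $x_i$, $y_i$, $z_i$ act by right multiplication by $p$, $q$, $1$ respectively. A $K$-linear endomorphism of $D$ which commutes with right multiplication by $p$ and $q$ is a left multiplication. So $G$ is a generic brick of endolength $3$, with $\End_A(G)\cong D$.

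The arrows $z_1$ and $z_2$ act invertibly on $G$. They do so on no non-zero finite dimensional module, because the identity matrix has non-zero trace and so is not a commutator. Nevertheless $A$ is brick-continuous, as the theorem requires: the modules of dimension vector $(1,1,0)$ include a projective plane of bricks.
\end{example}

\begin{thebibliography}{MP-d}

\bibitem[Aih]{Aih} T. Aihara, \emph{Tilting-connected symmetric algebras}, Algebr. Represent. Theory 16 (2013), 873--894.

\bibitem[AI]{AI} T. Aihara and O. Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. (2) 85 (2012), 633--668.

\bibitem[AMV]{AMV} L. Angeleri H\"ugel, F. Marks and J. Vit\'oria, \emph{Silting modules and ring epimorphisms}, Adv. Math. 303 (2016), 1044--1076.

\bibitem[Asa]{Asa} S. Asai, \emph{Bicompact torsion classes and conjectures on brick infinite algebras}, arXiv:2604.04505.

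\bibitem[BPS]{BPS} R. Bautista, E. P\'erez and L. Salmer\'on, \emph{Generic bricks over tame algebras}, preprint (2024).

\bibitem[BST]{BST} T. Br\"ustle, D. Smith and H. Treffinger, \emph{Wall and chamber structure for finite-dimensional algebras}, Adv. Math. 354 (2019), 106746.

\bibitem[CB]{CB} W. Crawley-Boevey, \emph{Modules of finite length over their endomorphism rings}, in: Representations of algebras and related topics, London Math. Soc. Lecture Note Ser. 168, Cambridge Univ. Press, 1992, 127--184.

\bibitem[DIJ]{DIJ} L. Demonet, O. Iyama and G. Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. IMRN 2019, no.~3, 852--892.

\bibitem[HRS]{HRS} D. Happel, I. Reiten and S. O. Smal{\o}, \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. 120 (1996), no.~575.

\bibitem[Jas]{Jas} G. Jasso, \emph{Reduction of $\tau$-tilting modules and torsion pairs}, Int. Math. Res. Not. IMRN 2015, no.~16, 7190--7237.

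\bibitem[Kin]{Kin} A. D. King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. Oxford (2) 45 (1994), 515--530.

\bibitem[MP1]{MP-bis} K. Mousavand and C. Paquette, \emph{Biserial algebras and generic bricks}, Math. Z. (2025).

\bibitem[MP2]{MP-orth} K. Mousavand and C. Paquette, \emph{Hom-orthogonal modules and brick-Brauer--Thrall conjectures}, preprint (2024).

\bibitem[MP3]{MP-sur} K. Mousavand and C. Paquette, \emph{On the bricks (Schur representations) of finite dimensional algebras}, arXiv:2508.11789.

\bibitem[MP4]{MP-E} K. Mousavand and C. Paquette, \emph{A proof of the second brick-Brauer--Thrall conjecture for $E$-infinite algebras}, arXiv:2609.31417.

\bibitem[Rin1]{Rin-spec} C. M. Ringel, \emph{The spectrum of a finite dimensional algebra}, in: Ring theory (Antwerp, 1978), Lecture Notes in Pure and Appl. Math. 51, Dekker, 1979, 535--597.

\bibitem[Rin2]{Rin-chain} C. M. Ringel, \emph{Brick chain filtrations}, arXiv:2411.18427.

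\bibitem[Sch]{Sch} K. Schlegel, \emph{Infinite $\tau$-tilting theory}, arXiv:2606.23297.

\bibitem[Sen]{Sen} F. Sentieri, \emph{A brick version of a theorem of Auslander}, Nagoya Math. J. 249 (2023), 88--106.

\bibitem[Yur]{Yur} T. Yurikusa, \emph{Wide subcategories are semistable}, Doc. Math. 23 (2018), 35--47.

\end{thebibliography}

\end{document}
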